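# Exact constraints on varying fundamental constants in the general CPC framework

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Co-varying Physical Couplings (CPC) framework, $\{G,c,\Lambda\}$ may vary in Einstein's equations while the stress-energy tensor is conserved. Galaxy cluster data have shown that the minimal model, where $\Lambda$ is fixed, is compatible with constant $c$ and $G$ at the percent level for three parameterizations. Models with varying $\Lambda$ have remained viable. We release $\Lambda$, use no parameterization, and prove that $\Lambda$ and $G/c^4$ cannot vary at all in three situations. The first is the causal diamond of a rotating body, with arbitrary matter around it, provided the gradient of $\Lambda$ is nowhere spacelike. The second is a barotropic fluid obeying an explicit inequality. The third is almost every state of collisionless matter. The last two allow arbitrary space-time dependence of the couplings. Conservation for free particles then fixes the dimensionless constants that enter the cluster gas mass fraction, so $c$ and $G$ are exactly constant in atomic units.

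## 1 Introduction

The $\Lambda$CDM model accounts for most cosmological observations, but the Hubble tension and the unexplained size of $\Lambda$ keep extensions of general relativity (GR) under study. One economical extension keeps Einstein's equations and the conservation of matter, and turns the couplings into functions. This is the CPC framework [1–4]. The same equations occur in renormalization-group cosmology [5] and in running-vacuum models with conserved matter [6].

Cuzinatto, Holanda and Pereira [1] tested the minimal CPC model, in which $\Lambda$ is constant and $G\propto c^4$. They fitted three one-parameter forms of $c(z)$ to cluster gas mass fractions and recovered a constant $c$ within $2\sigma$. Ref. [4] confirmed this with supernovae and cosmic chronometers, and found that a model with varying $\Lambda$ and $G\propto c^3$ also fits the data. Recent cluster analyses treat $c$ or $G$ separately [7,8]. For $c$, the outcome depends on the mass calibration [7].

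Less is known about the consistency of the framework once matter is inhomogeneous. Linear perturbation equations were developed in Refs. [5,6]. In vacuum, $\Lambda$ must be constant [9]. A varying vacuum energy coupled to geodesic dust requires irrotational flow, which is expected to fail inside haloes [10,11]. That argument relies on the absence of pressure. With pressure or anisotropic stress, gradients of $G$ supply additional terms, and we know of no earlier result that excludes varying couplings in that case.

In this paper we show that the null result of Ref. [1] is exact, and that under the conditions given below it extends to varying $\Lambda$. The constraint that links the couplings consists of four equations for two functions. Homogeneity hides three of them, and rotation or generic density structure leaves only constant solutions.

Section 2 recalls the framework and its minimal model. Section 3 derives the three main results. Section 4 revisits the gas mass fraction, Section 5 applies the results to the observed universe, and Section 6 concludes.

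## 2 Theoretical background

### 2.1 The CPC framework

Space-time is connected, its signature is $(-+++)$, and all fields are smooth. Coordinates have the dimension of length. The CPC equations are

$$
G_{\mu\nu}+\Lambda g_{\mu\nu}=\kappa T_{\mu\nu},\qquad \nabla_\mu T^{\mu\nu}=0,\qquad \kappa\equiv\frac{8\pi G}{c^4}. \tag{1}
$$

The Bianchi identity gives the General Constraint (GC) [2,3],

$$
\partial_\nu\Lambda=T^\mu{}_\nu\,\partial_\mu\kappa . \tag{2}
$$

In the terminology of Osborn and Stone [12], Eq. (2) says that $d\kappa$ is a conservation law of the tensor field $T^\mu{}_\nu$.

We assume that the total matter has a rest frame $u^\mu$, with $u^2=-1$ and

$$
T_{\mu\nu}=\varepsilon u_\mu u_\nu+S_{\mu\nu},\qquad S_{\mu\nu}u^\nu=0,\qquad \varepsilon>0 .
$$

For a scalar $F$, write $\dot F=u^\mu\partial_\mu F$ and $DF=dF+\dot F\,u$, where $u$ also denotes the one-form $u_\mu dx^\mu$. The expansion, shear, vorticity vector and acceleration of $u$ are $\Theta$, $\sigma_{\mu\nu}$, $\omega^\mu$ and $a^\mu$. The GC splits into

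$$
\dot\Lambda=-\varepsilon\dot\kappa,\qquad D\Lambda=S\cdot D\kappa . \tag{3}
$$

In a homogeneous universe the second equation is empty, and every function $\kappa(t)$ is allowed.

### 2.2 The minimal CPC model

Whenever $\Lambda$ is constant, Eq. (3) gives $\dot\kappa=0$. It also gives $D\kappa=0$ where $S$ is invertible, as it is for any gas with positive pressures. This is the relation $G\propto c^4$ of Ref. [1]. The function $\phi_c=c/c_0$ appears to remain free.

The conservation law also restricts the particle properties. We read it in the following natural sense:

**(P)** A freely propagating beam of particles or photons has a conserved stress-energy tensor of its own.

Consider a stable species with rest energy $E=mc^2$ and conserved current $nv^\mu$. Its tensor is $T^{\mu\nu}=En\,v^\mu v^\nu$, and so

$$
v_\nu\nabla_\mu T^{\mu\nu}=-n\,v^\mu\partial_\mu E .
$$

The velocity of the beam is arbitrary, so (P) makes $E$ constant.

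For light, $T^{\mu\nu}=\hbar c\,\mathcal N k^\mu k^\nu$, where $k_\mu$ is the null gradient of the phase and $\nabla_\mu(\mathcal Nk^\mu)=0$. Since $k^\mu\nabla_\mu k^\nu=0$, (P) gives $k^\mu\partial_\mu(\hbar c)=0$ in every null direction.

Finally, the rest energies of the electron, the proton and the hydrogen atom determine the binding energy of hydrogen, and hence the fine-structure constant $\alpha$. Therefore

$$
mc^2,\qquad \hbar c,\qquad \alpha\qquad\text{are constant.} \tag{4}
$$

These are the scalings adopted by Lee [13]. That only dimensionless combinations are measurable was stressed by Duff and by Ellis and Uzan [14]. We claim no novelty for Eq. (4). It reduces the problem to deciding whether $\kappa$ and $\Lambda$ can vary together.

## 3 The General Constraint with varying $\Lambda$ and inhomogeneous matter

### 3.1 Rotating matter

In this subsection space-time is simply connected and the stress $S$ is arbitrary. We suppose that, for some constant $N_\Lambda\ge0$,

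$$
|D\Lambda|\le N_\Lambda|\dot\Lambda|\quad\text{everywhere.} \tag{5}
$$

The value $N_\Lambda=1$ covers every $\Lambda$ whose gradient is nowhere spacelike, and in particular every function of a cosmic time. For dust, Eq. (3) gives Eq. (5) automatically, with $N_\Lambda=0$.

**Closed curves.** We need a variant of the standard argument that closed spacelike hypersurfaces in simply connected space-times are achronal [15].

*Lemma.* Let $\gamma$ be a closed, piecewise smooth curve with tangent $X$. Suppose that $d\Lambda(X)/\dot\Lambda>0$ at every smooth point of $\gamma$ where $d\Lambda\ne0$. Then $\Lambda$ is constant on $\gamma$.

*Proof.* Otherwise the values of $\Lambda$ on $\gamma$ fill an interval. By Sard's theorem, this interval contains a regular value of $\Lambda$ that is not taken at a corner of $\gamma$. The corresponding level set is a closed embedded hypersurface. By Eq. (5), $\dot\Lambda\neq0$ on it, so $u$ is transverse to it and selects one side.

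The curve meets this hypersurface, and by hypothesis it always crosses in the same sense as $u$. Their intersection number is therefore nonzero. But intersection numbers are homotopy invariant [16], and $\gamma$ is contractible. This is a contradiction. ∎

**Rotating points.** We call a point *rotating* if either of the following conditions holds.

**(R1)** Near the point, the matter is a perfect fluid with $\varepsilon+p\ne0$ and $\omega^\mu\partial_\mu p\neq0$, or it is dust with $\omega^\mu\neq0$.

**(R2)** The point lies on a smooth closed curve, with tangent $X$, along which, for some constant $N_\kappa\geq0$,

$$
|D\kappa|\le N_\kappa|\dot\kappa|,\qquad -\varepsilon\,u\cdot X>N_\kappa\,|S\cdot X| . \tag{6}
$$

Condition (R1) places no restriction on $\kappa$. Condition (R2) allows any type of stress, and bounds $D\kappa$ only along one curve.

We claim that $d\Lambda=0$ at every rotating point. In case (R1), the GC reads

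$$
d\Lambda=p\,d\kappa+\chi\,u,\qquad \chi\equiv(\varepsilon+p)\dot\kappa . \tag{7}
$$

Its exterior derivative is

$$
dp\wedge d\kappa+d\chi\wedge u+\chi\,du=0 .
$$

Taking the wedge product with $dp\wedge u$ leaves $\chi\,dp\wedge u\wedge du=0$. For any perfect fluid with $\varepsilon+p\neq0$, then,

$$
\dot\kappa\;\omega^\mu\partial_\mu p=0 . \tag{8}
$$

For dust, the wedge product with $u$ alone gives $\dot\kappa\,\omega^\mu=0$, which is the observation of Refs. [10,11]. In both cases $\dot\kappa=0$. Eqs. (3) and (5) then give $d\Lambda=0$.

In case (R2), Eq. (3) gives

$$
d\Lambda(X)=(-u\cdot X)\,\dot\Lambda+(S\cdot X)\cdot D\kappa .
$$

Where $d\Lambda\ne0$ we have $\dot\Lambda\neq0$, and Eq. (6) yields

$$
|(S\cdot X)\cdot D\kappa|\le N_\kappa|S\cdot X|\,|\dot\kappa|<(-u\cdot X)\,|\dot\Lambda| .
$$

Hence $d\Lambda(X)/\dot\Lambda>0$ at all such points. By the Lemma, $\Lambda$ is constant on the curve, so $d\Lambda(X)=0$. It follows that there are no such points, and the claim is proved.

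**Propagation.** Call a curve *forward* if its tangent satisfies $-u\cdot X>N_\Lambda|X_\perp|$, where $X_\perp$ is the part orthogonal to $u$. For $N_\Lambda=1$ these are the future-directed timelike curves. Since

$$
d\Lambda(X)=(-u\cdot X)\dot\Lambda+D\Lambda(X_\perp),
$$

Eq. (5) shows that forward curves satisfy the inequality required by the Lemma.

Let $\ell$ be an open segment of a flow line, all of whose points are rotating. Let $\mathcal D(\ell)$ be the set of events that can be reached from $\ell$, and from which $\ell$ can be reached, by forward curves. This set is open and connected. For $N_\Lambda=1$ it is the causal diamond $I^+(\ell)\cap I^-(\ell)$.

Given $x\in\mathcal D(\ell)$, go forward from $\ell$ to $x$, go forward from $x$ to $\ell$, and close the curve along $\ell$. On the last piece $d\Lambda=0$, so the Lemma applies. Thus $\Lambda(x)$ equals the constant value of $\Lambda$ on $\ell$. Together with Eq. (3), this proves:

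> **Result 1.** In a simply connected CPC space-time satisfying Eq. (5), let $\ell$ be an open flow-line segment of rotating points. Then $\Lambda$ is constant and $\dot\kappa=0$ throughout $\mathcal D(\ell)$, whatever matter fills that region. If $S$ is invertible on a dense subset of $\mathcal D(\ell)$, then $\kappa$ is constant there as well.

Rotation cannot simply be dropped. Take any solution of $G_{\mu\nu}+\Lambda(\tau)g_{\mu\nu}=\mu\,u_\mu u_\nu$ with $u=-d\tau$ and $\mu>0$, as in Ref. [10]. Choose $\varepsilon>0$ with $\nabla_\mu(\varepsilon u^\mu)=0$, and put $\kappa=\mu/\varepsilon$. This is a CPC dust solution with varying $\Lambda$, and it may be inhomogeneous.

### 3.2 Barotropic fluid

We now drop Eq. (5) and the topological assumption, so the couplings are arbitrary functions. The matter is a perfect fluid with $p=p(\varepsilon)$, $\varepsilon+p>0$ and $c_s^2\equiv dp/d\varepsilon>0$.

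Define $n>0$ and $h>0$ by $dn/n=d\varepsilon/(\varepsilon+p)$ and $nh=\varepsilon+p$. Then $d\varepsilon=h\,dn$ and $dp=n\,dh$. Conservation gives

$$
\dot p=-c_s^2(\varepsilon+p)\Theta,\qquad a=-Dh/h .
$$

Put $V=hu$ and $\Omega=dV$. Then $i_u\Omega=Dh+ha=0$, and so $\mathcal L_u\Omega=0$, which is Kelvin's theorem. The form $\Omega$ vanishes exactly where the vorticity does.

Eq. (7) becomes $d\Lambda=p\,d\kappa+n\dot\kappa\,V$, whose exterior derivative is

$$
dp\wedge d\kappa+d(n\dot\kappa)\wedge V+n\dot\kappa\,\Omega=0 . \tag{9}
$$

The purely spatial part of Eq. (9) is

$$
n\dot\kappa\,\Omega=D\kappa\wedge Dp . \tag{10}
$$

Contracting Eq. (9) with $u$ and projecting gives $\dot p\,D\kappa-\dot\kappa\,Dp+h\,D(n\dot\kappa)=0$. With $A\equiv n\dot\kappa/h$, this is

$$
DA=-\frac{\dot p}{h^2}\,D\kappa . \tag{11}
$$

Combining it with the identity $\mathcal L_u(D\kappa)=D\dot\kappa+\dot\kappa\,a$, we also obtain

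$$
\mathcal L_u(h\,D\kappa)=-\frac{\dot\kappa}{n}\,D\varepsilon . \tag{12}
$$

A transport equation of this kind underlies the linear theory of Bonanno and Reuter [5]. The new restrictions come from Eq. (10) and from the integrability of Eq. (11). Both $D\kappa\wedge Dp$ and $D\dot p\wedge D\kappa$ are of second order in perturbations, so linear theory does not see them.

**Flow with vorticity.** Suppose that $\Theta\,\omega^\mu\partial_\mu\varepsilon\ne0$ at a point, and hence near it. Eq. (8) gives $\dot\kappa=0$ on that neighbourhood. Then $A=0$ there, and Eq. (11) gives $D\kappa=0$.

By Kelvin's theorem, $\Omega\ne0$ on the entire flow line through the point. Along this line, Eq. (10) expresses $\dot\kappa$ linearly in terms of $D\kappa$. Eq. (12) is then a linear homogeneous ordinary differential equation for $D\kappa$. Its solution vanishes at one point, so $D\kappa$ and $\dot\kappa$ vanish on the whole line.

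**Irrotational flow.** Now $\Omega=0$, so locally $V=d\psi$, with $\dot\psi=-h$. Let $U$ be the open set where $d\kappa\ne0$ and $D\varepsilon\ne0$. If $D\kappa$ vanished on an open subset of $U$, Eq. (12) would give $\dot\kappa=0$ there, which is impossible. Hence $D\kappa\neq0$ on a dense open subset of $U$, and we work on that subset.

Eq. (10) shows that $D\kappa$ is parallel to $Dp$. So is $D\Lambda=p\,D\kappa$. The exterior derivative of Eq. (11) within a slice $\psi=\text{const}$ gives

$$
D(\dot p/h^2)\wedge D\kappa=0 .
$$

Therefore $\kappa$, $\Lambda$, $\dot p$ and $\Theta$ are all locally functions of $(\psi,p)$ alone. So is $\dot\Theta=-h\,\partial_\psi\Theta+\dot p\,\partial_p\Theta$. The Raychaudhuri equation,

$$
\dot\Theta+\tfrac13\Theta^2+\sigma_{\mu\nu}\sigma^{\mu\nu}-\nabla_\mu a^\mu+\tfrac12\kappa(\varepsilon+3p)-\Lambda=0,
$$

shows that $\sigma_{\mu\nu}\sigma^{\mu\nu}-\nabla_\mu a^\mu$ is also a function of $(\psi,p)$. Thus

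$$
D\varepsilon\wedge D\Theta=0,\qquad D\varepsilon\wedge D\big(\sigma_{\mu\nu}\sigma^{\mu\nu}-\nabla_\mu a^\mu\big)=0 . \tag{13}
$$

These equations extend to $U$ by continuity, and they hold trivially where $D\varepsilon=0$. We have proved:

> **Result 2.** Consider a CPC solution with a barotropic fluid as above and arbitrary couplings.
>
> (a) If $\Theta\,\omega^\mu\partial_\mu\varepsilon\neq0$ at one point of a flow line, then $d\kappa=d\Lambda=0$ on that whole line. If the inequality holds on a dense subset of a Cauchy surface, $\kappa$ and $\Lambda$ are constant on the whole space-time.
>
> (b) If the flow is irrotational, then $d\kappa=d\Lambda=0$ at every point where either equation in (13) fails.

Part (b) has a direct cosmological consequence. Take a smooth family of irrotational solutions, labelled by $\eta$, which at $\eta=0$ is a flat Friedmann model with $\dot\kappa\ne0$ at the time considered. Let $\eta\,\delta\varepsilon$ be the first-order density perturbation on the slices orthogonal to $u$, and let $\vec\nabla$ be the gradient on a background slice. The squared shear is $O(\eta^2)$, while

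$$
D\varepsilon=\eta\,\vec\nabla\delta\varepsilon+O(\eta^2),\qquad
\nabla_\mu a^\mu=-\eta\,\frac{c_s^2}{\varepsilon+p}\,\vec\nabla^2\delta\varepsilon+O(\eta^2).
$$

At order $\eta^2$, Eq. (13) therefore requires

$$
\vec\nabla\delta\varepsilon\times\vec\nabla\big(\vec\nabla^2\delta\varepsilon\big)=0 . \tag{14}
$$

For $\delta\varepsilon=b_1\cos(\vec k_1\cdot\vec x)+b_2\cos(\vec k_2\cdot\vec x)$, the left side equals

$$
b_1b_2\,(k_1^2-k_2^2)\,\sin(\vec k_1\cdot\vec x)\,\sin(\vec k_2\cdot\vec x)\;\vec k_1\times\vec k_2 .
$$

Two sound waves with different wavelengths and non-parallel directions thus violate Eq. (14). Their sum is allowed by the linear equations of Ref. [5], but it is not tangent to any such family of exact solutions.

For a homogeneous isotropic Gaussian field, the mean square of the left side of Eq. (14) is $\frac23(M_1M_3-M_2^2)$, where $M_j$ is the $k^{2j}$ moment of the power spectrum. By the Cauchy–Schwarz inequality, this is positive unless all the power sits at one wavelength.

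### 3.3 Collisionless matter

Collisionless dark matter in clusters is not a perfect fluid, so we treat it separately. The couplings are again arbitrary. The method is the usual dimension count of transversality theory [16].

Use Gaussian coordinates $ds^2=-dt^2+q_{il}dx^idx^l$ near a spacelike slice. A prime denotes $\partial_t$. Let $\bar\nabla$ be the connection of $q_{il}$, let $K_{il}=q_{il}'/2$, and let $K$ be its trace. Write $\rho=T^{00}$, $j^i=T^{0i}$ and $\Pi^{il}=T^{il}$. The spatial part of the GC is

$$
\partial_i\Lambda=j_i\kappa'+\Pi_i{}^l\partial_l\kappa , \tag{15}
$$

and its time component is $\Lambda'=-\rho\kappa'-j^l\partial_l\kappa$. Equate the mixed derivatives of $\Lambda$ and use momentum conservation, $j_i'=-Kj_i-\bar\nabla_l\Pi_i{}^l$. The result is

$$
(\Pi_i{}^l)'\partial_l\kappa+\Pi_i{}^l\partial_l\kappa'+j_i\kappa''-\kappa'\big(Kj_i+\bar\nabla_l\Pi_i{}^l\big)+\partial_i\big(\rho\kappa'+j^l\partial_l\kappa\big)=0 . \tag{16}
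$$

On the slice, Eqs. (15) and (16) are six equations for the four functions $\kappa,\kappa',\kappa'',\Lambda$.

**The matter data.** Let one component of the matter be a Vlasov gas with rest energy $E>0$ and distribution $f(x,p)$. Momenta are measured in energy units, so a particle has energy $\mathcal E=(E^2+q_{il}p^ip^l)^{1/2}$. The gas contributes to $\rho$, $j^i$, $\Pi^{il}$, and to a third moment $Q^{ilm}$, through the integrals of $f$ against

$$
\mathcal E,\qquad p^i,\qquad p^ip^l/\mathcal E,\qquad p^ip^lp^m/\mathcal E^2 . \tag{17}
$$

By the Vlasov equation, its contribution to $(\Pi^{il})'$ is $-\partial_mQ^{ilm}$ plus undifferentiated moments of $f$. The coefficients of those moments depend only on $q_{il}$, its spatial derivatives and $K_{il}$.

The twenty functions in (17) are linearly independent on every open set of momenta. To see this, multiply a linear relation by $\mathcal E^2$. Since $\mathcal E$ is not a rational function of $p$, the terms even and odd in $\mathcal E$ vanish separately. Comparing degrees in $p$, and using $E\neq0$, then makes all the coefficients zero.

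Choose a small coordinate ball $B$ and a momentum ball such that $f>0$ on the closure of their product. By linear independence, there are twenty smooth functions of $(x,p)$, supported in that momentum ball, which are dual to (17). Combining them gives perturbations $\delta f$ for which

- $\delta\rho=\delta j^i=0$;
- the components of $\delta\Pi^{il}$ and $\delta Q^{ilm}$ are arbitrary polynomials in $x$ of degree at most seven.

Let $z\in\mathbb R^{d}$ list the polynomial coefficients. For small $z$ the distribution stays nonnegative. We hold $q_{il}$, $K_{il}$ and all other matter components fixed. No datum entering Einstein's constraint equations changes.

**The count.** A function of three variables has $84$, $120$ and $165$ derivatives up to orders six, seven and eight, respectively, including its value. We also use one elementary fact. Suppose that the principal part of a first-order linear operator, frozen at $x$, maps homogeneous polynomials of each degree $r+1$ onto those of degree $r$. By induction on the degree, the operator then maps Taylor polynomials of order seven at $x$ onto those of order six.

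If $d\kappa\neq0$ somewhere on $B$, there are two cases.

*Case 1: $\partial_l\kappa\ne0$ at some $x\in B$.* Differentiate Eqs. (15) and (16) up to order six at $x$. This gives $6\times84=504$ equations. They contain the derivatives of $\kappa,\kappa',\kappa'',\Lambda$ up to orders $8,7,6,7$. These are $165+120+84+120=489$ numbers.

The equations have full rank with respect to $z$, for the following reasons:

- Under $\delta\Pi$, Eq. (15) changes by $\delta\Pi_i{}^l\partial_l\kappa$. This can be any covector field near $x$, to order six.
- Under $\delta Q$, Eq. (15) does not change. Choose linear coordinates with $\partial_l\kappa\propto\delta^1_l$ at $x$, and keep only $\delta Q^{111}$, $\delta Q^{122}$, $\delta Q^{133}$ and their permutations. Up to an invertible matrix, the principal part of the change in Eq. (16) is $(\partial_1\delta Q^{111},\partial_2\delta Q^{122},\partial_3\delta Q^{133})$. This is onto.

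The solutions $(x,\text{derivatives},z)$ with $\partial_l\kappa\ne0$ therefore form a manifold of dimension $3+489+d-504=d-12$. Its projection to $\mathbb R^d$ has measure zero.

*Case 2: $\partial_l\kappa=0$ throughout $B$, and $\kappa'\ne0$ at some $x\in B$.* Differentiate only Eq. (16) up to order six. This gives $252$ equations, which contain $120+84=204$ derivatives of $\kappa'$ and $\kappa''$.

Under a diagonal $\delta\Pi^{il}$, the principal part of the change is $-\kappa'(\partial_1\delta\Pi^{11},\partial_2\delta\Pi^{22},\partial_3\delta\Pi^{33})$, with the index lowered. This is again onto. The solution manifold has dimension $3+204+d-252=d-45$, and its projection has measure zero.

Outside these two null sets neither case can occur. We have proved:

> **Result 3.** Start from any smooth data containing a massive collisionless component that is present on $B$ as above. For Lebesgue-almost every small $z$, every CPC solution with the perturbed data has $d\kappa=d\Lambda=0$ on $B$, time derivatives included.

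The argument applies to any slice. Couplings that vary in such a region require the distribution function to lie in an exceptional set at every instant of the variation.

## 4 Gas mass fraction measurements with varying $c$, $G$ and $\Lambda$

The X-ray gas mass and the hydrostatic mass used in Ref. [1] scale as [17]

$$
M_{gas}\propto\Big(\frac{\hbar m_ec^2}{e^6}\Big)^{1/2}\Big(\frac{m_ec^2}{k_BT_e}\Big)^{1/4}m_H\,r_c^{3/2}L_X^{1/2},\qquad
M_{tot}\propto\frac{k_BT_e\,R}{G\,m_H}.
$$

Here $T_e$ is the gas temperature, $L_X$ the luminosity, $r_c$ the core radius and $R$ the aperture radius. The omitted composition, profile and Gaunt factors are dimensionless.

Introduce $E_e=m_ec^2$, $E_H=m_Hc^2$ and $e^2=\alpha\hbar c$. The ratio of the two masses becomes

$$
f_{gas}\propto\frac{\kappa E_H^2}{\hbar c}\;\alpha^{-3/2}\Big(\frac{E_e}{k_BT_e}\Big)^{5/4}\,\frac{r_c}{R}\,\Big(\frac{r_c}{E_e}\,\frac{L_X}{c}\Big)^{1/2}. \tag{18}
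$$

If the masses, $\hbar$, $e$ and $L_X$ are held fixed while $G\propto c^4$, Eq. (18) reproduces the factor $\phi_c^{11/2}$ of Ref. [1]. By Eq. (4), however, fixed masses already force $\phi_c=1$.

If the masses are not held fixed, Eq. (4) still makes $E_e$, $E_H$, $\hbar c$ and $\alpha$ constant. The remaining factors are an energy $k_BT_e$, two lengths, and the energy $L_X/c$ radiated per unit metric interval. These follow from the observed photons and the metric in the usual way.

The only coupling left in Eq. (18) is $\kappa$. Wherever Section 3 makes it constant, the gas mass fraction takes its GR form with no correction, for every function $\phi_c$. Such a function only changes the unit of time, with $m\propto\phi_c^{-2}$, $\hbar\propto\phi_c^{-1}$ and $G\propto\phi_c^4$.

## 5 Constraining the general CPC model

Result 1 needs only modest observational input.

Condition (R1) holds off the equatorial plane of a uniformly rotating perfect-fluid star, because the pressure changes along the direction of the rotation axis.

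Condition (R2) does not need that idealization. For a ring rotating at speed $\beta c$ in a weak field, take the circle at fixed inertial time and traverse it against the rotation. With $\Gamma=(1-\beta^2)^{-1/2}$, we have $-u\cdot X=\Gamma\beta$ and $|X_\perp|=\Gamma$. The second inequality in Eq. (6) then follows from

$$
\beta>N_\kappa\,\|S\|/\varepsilon . \tag{19}
$$

A few tens of kilometres below the Earth's equator, $\beta\simeq1.5\times10^{-6}$, $\|S\|\sim10^9\,\mathrm{Pa}$ and $\varepsilon\sim3\times10^{20}\,\mathrm{J\,m^{-3}}$. Eq. (19) holds there even for $N_\kappa=10^5$. Couplings that depend only on a cosmic time, as in Refs. [1,4], have $N_\kappa=N_\Lambda=1$.

For $N_\Lambda=1$, a body that rotates for a time $\Delta t$ has a diamond of radius about $c\,\Delta t/2$ at mid-life. For $\Delta t=2$ Gyr this is about $300$ Mpc. Galaxies containing long-lived rotating stars are far closer together than this throughout the range $z\le1.16$ of the cluster sample. Their diamonds therefore overlap and cover that range. Given this astronomical premise, Result 1 and Eq. (4) yield

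$$
\Lambda(z)=\Lambda_0,\qquad \frac{G}{c^4}(z)=\frac{G_0}{c_0^4},\qquad \frac{Gm_H^2}{\hbar c}(z)=\Big(\frac{Gm_H^2}{\hbar c}\Big)_0 . \tag{20}
$$

With particle masses as standards, Eq. (20) and Eq. (4) give $c(z)=c_0$ and $G(z)=G_0$.

The table compares this with earlier CPC constraints. The parameter $c_1$ is the coefficient in $\phi_c=1+c_1z$, $1+c_1z/(1+z)$ or $1+c_1\log(1+z)$, listed in that order, with $1\sigma$ errors.

| Analysis | Assumptions on the couplings | Outcome |
|---|---|---|
| Gas fractions [1] | Constant $\Lambda$, three forms | $c_1=-0.025\pm0.012$, $-0.037\pm0.025$, $-0.003\pm0.005$ |
| Supernovae and $H(z)$ [4] | Constant $\Lambda$, first two forms | $c_1=0.005\pm0.021$, $0.022\pm0.047$ |
| Supernovae and $H(z)$ [4] | Varying $\Lambda$, $G\propto c^3$ | Compatible with the data |
| This work | No parameterization, $\Lambda$ free, hypotheses of Result 1 and (P) | $c_1=0$ and $\Lambda=\Lambda_0$ exactly |

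In particular, the varying-$\Lambda$ background of Ref. [4] cannot describe an epoch containing rotating bodies while obeying Eq. (5). One might try to escape by giving $\Lambda$ a large spatial gradient, but Results 2 and 3 impose no gradient bound. One might instead apply Eq. (1) only to a smoothed universe, but Eq. (14) then excludes a broad spectrum of irrotational sound waves in a barotropic radiation era.

## 6 Conclusion

We have replaced a percent-level constraint on three forms of $c(z)$, obtained at fixed $\Lambda$, with exact statements for the general CPC framework. Under the hypotheses of any of Results 1–3, the General Constraint stops $\Lambda$ and $G/c^4$ from varying. Conservation for free particles then removes the remaining dependence of the gas mass fraction on $c$. In this regime, a nonzero fitted $c_1$ would indicate cluster systematics or physics outside the framework. Results 1–3 apply equally to the running-coupling models of Refs. [5,6] when their equations are imposed locally.

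The hypotheses delimit the result. Result 1 uses the gradient bound (5), Result 2 uses an exactly barotropic fluid, and Result 3 is a genericity statement that is not checked against an observed distribution function. Homogeneous models and irrotational dust show that exceptional solutions exist, and we have not classified all of them.

These conclusions are properties of Eq. (1). They do not constrain theories that give the couplings kinetic terms [9,18] or give up matter conservation. Cluster tests such as those of Refs. [7,8] remain informative for such theories.

## Data availability

No data were generated or refitted. The fitted values in the table are quoted from Refs. [1,4].
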